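\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=160mm,textheight=238mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb H^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathop{}\!\mathrm d}

\title[Dimension drop in the graph metric]{Dimension drop in the graph metric on Poisson--Voronoi tessellations, hyperbolic triangulations, and percolation clusters}
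\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that simple random walk on the Poisson--Voronoi tessellation of $\HH$ has a dimension drop in the graph metric, in every dimension and at every intensity: its entropy is strictly smaller than its speed times the growth rate of the graph. The same holds on every ergodic unimodular hyperbolic triangulation with square-integrable degree, with no independence assumption, and on percolation clusters in the non-uniqueness phase on every unimodular transitive graph. These are analogues, for graphs with cycles, of the theorem of Lyons, Pemantle, and Peres on Galton--Watson trees. The proofs rest on a rigidity property of the Na\"im current in the case of equality.
\end{abstract}
\maketitle

\section{Introduction}
Let $(X_n)$ be simple random walk on an infinite graph $\cG$, started at a vertex $o$. Write $p_n$ for its transition probabilities, $\dist$ for the graph distance, and $B_n(o)$ for the graph ball of radius $n$. The \emph{entropy}, the \emph{speed}, and the \emph{growth rate} are
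\[
h=\lim_{n\to\infty}-\frac{\log p_n(o,X_n)}n,\qquad
\ell=\lim_{n\to\infty}\frac{\dist(o,X_n)}n,\qquad
v=\liminf_{n\to\infty}\frac{\log|B_n(o)|}n.
\]
For the random graphs in this paper, these are almost sure constants satisfying the fundamental inequality $h\le\ell v$ of Guivarc'h \cite{Gui80}. The ratio $h/\ell$ is the exponential growth rate of the part of the graph that the walk actually uses.

On a Galton--Watson tree, $h/\ell$ is the dimension of harmonic measure and $v$ is the dimension of the boundary. Lyons, Pemantle, and Peres \cite{LPP95} proved that $h/\ell<v$ as soon as the offspring number is random. This \emph{dimension drop} motivated the conjecture of Benjamini, Paquette, and Pfeffer \cite{BPP18} that harmonic measure on the hyperbolic Poisson--Voronoi tessellation is singular with respect to Lebesgue measure. Sakamoto \cite{Sak26} recently proved that conjecture.

The theorem on trees says more than singularity, and it refers to no ambient space. It is therefore natural to ask whether the inequality $h<\ell v$ itself holds on the tessellation, and on other random graphs with cycles. Our first result answers this for the tessellation.

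\begin{theorem}\label{thm:pv}
Let $d\ge2$ and $\lambda>0$. Simple random walk on the Delaunay graph of the Poisson point process of intensity $\lambda$ in $\HH$ satisfies $h<\ell v$.
\end{theorem}

In the plane, the Poisson process plays no role. A simple one-ended unimodular triangulation is hyperbolic exactly when its mean degree exceeds six \cite{AHNR16}, and the drop holds for all such triangulations under a moment condition.

\begin{theorem}\label{thm:planar}
Let $(\cG,o)$ be an ergodic unimodular random triangulation of the plane which is simple and one-ended. If $\EE\deg(o)>6$ and $\EE\deg(o)^2<\infty$, then $h<\ell v$.
\end{theorem}

This covers periodic triangulations as well as the simple cores of Curien's planar stochastic hyperbolic triangulations \cite{Cur16}. Our third result needs no hyperbolic geometry.

\begin{theorem}\label{thm:perc}
Consider an ergodic, insertion-tolerant bond percolation on a connected locally finite graph, invariant under a transitive unimodular closed group of automorphisms. If there are infinitely many infinite clusters, then simple random walk on each of them satisfies $h<\ell v$, where $\ell$ and $v$ refer to the graph metric of the cluster.
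\end{theorem}

Bernoulli percolation has such a phase on a suitable Cayley graph of every finitely generated nonamenable group \cite{PS00}, and on every nonamenable hyperbolic transitive graph \cite{Hut19}.

Since $v$ is the \emph{lower} growth rate, these theorems confine the walk at every large scale.

\begin{corollary}\label{cor:exit}
In each of the three settings there is $\varepsilon>0$ with the following property. Almost surely there are sets $A_n\subset B_n(o)$, depending only on the rooted graph, such that for all large $n$ we have $|A_n|\le e^{-\varepsilon n}|B_n(o)|$ and the walk first reaches distance $n$ at a vertex of $A_n$.
\end{corollary}

All these statements concern the graph metric. We do not address the dimension of harmonic measure in the round metric of $\partial\HH$, nor the singularity conjecture for lattices, and the proofs give no explicit gap.

\subsection{Related work}
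Lyons \cite{Lyo94} compared the natural boundary measures on covering trees of finite graphs. For hyperbolic groups, Blach\`ere, Ha\"issinsky, and Mathieu \cite{BHM11} characterized equality in the fundamental inequality by the equivalence of harmonic and Patterson--Sullivan measures, following Ledrappier's work on Brownian motion \cite{Led90}. Gou\"ezel, Math\'eus, and Maucourant \cite{GMM18} proved that the inequality is strict for word metrics unless the group is virtually free. This is the closest earlier result for graphs with cycles. Its proof uses Gromov hyperbolicity and Ancona's inequalities. The graphs considered here need not be Gromov hyperbolic and may have unbounded degrees.

For Poisson--Voronoi tessellations, earlier work compares the walk with the ambient geometry. Positive speed was proved in \cite{BPP18,Paq18,BKP21}. Carrasco, Lessa, and Paquette \cite{CLP17} obtained a dimension drop in the round metric at small intensities, and Sakamoto \cite{Sak26} obtained singularity at all intensities. The periodic counterpart of singularity was proved for cocompact Fuchsian groups by B\'enard \cite{Ben26} and by Kosenko and Tiozzo \cite{KT26}, and extended by Bogachev \cite{Bog26} to a class of lattices that includes all cocompact Kleinian groups.

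\subsection{Outline of the proof}
As in \cite{Sak26}, we show that the Na\"im current would have to be rigid, and then contradict this rigidity. There the current is compared with the Liouville current. For the graph metric no reference measure is given, so the rigidity has to take another form.

The geodesics towards a typical boundary point form a spanning tree, and the Na\"im current induces a flow on this tree. We compare this flow with flows obtained by counting vertices, using Shannon's inequality as in \cite{LPP95}. If $h=\ell v$, then the flow through a vertex is determined by its level and by the isomorphism type of the subtree below it.

Suppose now that a finite perturbation shortens some distances and lengthens none. By rigidity, the current can only increase, and it increases somewhere. But the total flux out of a boundary point does not change under a finite perturbation, a fact already used in the proof of \cite[Lemma~4.7]{Sak26}. This contradiction proves Theorems~\ref{thm:pv} and~\ref{thm:perc}. For Theorem~\ref{thm:planar} no perturbation is available. Instead, rigidity makes the current a product measure on some rectangle, which we rule out by Fomin's total positivity argument \cite{Fom01}.

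\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up a framework common to the three models. Section~\ref{sec:trees} constructs the geodesic trees and proves the rigidity statement. Section~\ref{sec:proofs} proves the main theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Unimodular random graphs}
Graphs are simple, infinite, connected, and locally finite. A graph may carry extra structure, such as an embedding in $\HH$ given up to isometry. All functions of graphs are Borel and invariant under isomorphisms of this structure.

A random rooted graph $(\cG,o)$ with law $\mu$ is \emph{unimodular} if it satisfies the mass-transport principle
\[
\EE\sum_{x\in\cG}f(\cG,o,x)=\EE\sum_{x\in\cG}f(\cG,x,o)
\]
for every $f\ge0$. It is \emph{ergodic} if every event that does not depend on the root is trivial. By mass transport, a property that holds almost surely at the root holds almost surely at every vertex. We use this without further mention. Throughout, $\mu$ is unimodular and ergodic, and $\EE\deg(o)^2<\infty$.

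To break ties between shortest paths, we give the edges independent weights, uniform in $[0,1]$. This preserves unimodularity. It also preserves ergodicity, as one sees by approximating an invariant event by a local one and moving the root far along the walk. The weights affect neither the walk nor the distance.

The \emph{geodesic} from $x$ to $y$ is the shortest path of least total weight. Almost surely it is unique for all $x,y$, and subpaths of geodesics are geodesics. An infinite path is a geodesic if all its finite subpaths are.

Let $\PP_x$ be the law of the bilateral walk $(X_n)_{n\in\ZZ}$, whose past and future are independent simple random walks from $x$. After $\mu$ is biased by the degree, the shift that moves the root to $X_1$ is invertible, measure-preserving, and ergodic \cite[Theorems~4.1 and~4.6]{AL07}. Kingman's theorem then shows that $h$ and $\ell$ exist and are finite constants. The rate $v\in[0,\infty]$ does not depend on the root, so it is constant too.

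\subsection{Boundaries and gates}
We assume that the vertex set carries a metric $\varrho_o$, a Borel function of the rooted graph, whose completion $\overline\cG$ is compact and does not depend on the root. Vertices are required to be isolated points, and $\partial\cG=\overline\cG\setminus\cG$.

A vertex $z$ is a \emph{gate between} $U,V\subset\overline\cG$ if it lies on every geodesic from a vertex of $U$ to a vertex of $V$. It is a \emph{gate for} a pair of boundary points $(\eta,\xi)$ if it is a gate between some neighborhoods of $\eta$ and $\xi$. In that case $\eta\ne\xi$.

\begin{definition}
The law $\mu$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Almost surely, for every $\varepsilon>0$ there is a finite set such that every geodesic avoiding it has $\varrho_o$-diameter less than $\varepsilon$.
\item[(A2)] Almost surely, $X_{\pm n}$ converges to a point $\Xi_\pm\in\partial\cG$ as $n\to\infty$.
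\item[(A3)] With positive probability, $o$ is a gate for $(\Xi_-,\Xi_+)$.
\end{enumerate}
\end{definition}

Until the end of Subsection~\ref{subsec:perturb}, $\mu$ is admissible. The \emph{harmonic measure} $\nu_x$ is the law of $\Xi_+$ under $\PP_x$. Its class does not depend on $x$, and ``almost every boundary point'' refers to this class.

We call a pair $(\eta,\xi)$ \emph{good} if, for every finite set $F$, there are neighborhoods $U$ of $\eta$ and $V$ of $\xi$ such that
\begin{itemize}
\item some vertex outside $F$ is a gate between $U\cup F$ and $V$;
\item some vertex outside $F$ is a gate between $U$ and $V\cup F$.
\end{itemize}

\begin{lemma}\label{lem:gates}
Almost surely, $(\Xi_-,\Xi_+)$ is good, and $X_t$ is a gate for this pair for infinitely many positive and infinitely many negative times $t$. Moreover, $\ell>0$ and $h>0$.
\end{lemma}
\begin{proof}
Fix $r\ge1$. By (A1) and (A2), the whole ball $B_r(X_{-k})$ converges to $\Xi_-$ as $k\to\infty$. By (A3), there is therefore $k_0$ for which the following event has positive probability: $X_0$ is a gate between $U\cup\bigcup_{k\ge k_0}B_r(X_{-k})$ and $V$, for some neighborhoods $U$ of $\Xi_-$ and $V$ of $\Xi_+$. By ergodicity, this event almost surely occurs at infinitely many positive times $t$. For large such $t$, the vertex $X_t$ lies outside $B_r(o)$ and is a gate between $U\cup B_r(o)$ and $V$, with $U,V$ depending on $t$. Together with time reversal, this proves the first assertion.

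Every gate visited by the walk is visited a last time. Hence, with positive probability, $X_0$ is a gate that is never visited again, and the number of distinct gates among $X_0,\dots,X_n$ grows linearly. Any finite set of gates lies on one geodesic, which has at most $2r+1$ vertices in $B_r(o)$. Thus $\ell>0$.

The Varopoulos--Carne bound \cite[Theorem~13.4]{LP16} reads
\[
p_n(x,y)\le2\sqrt{\deg(y)/\deg(x)}\,e^{-\dist(x,y)^2/2n}.
\]
Since $\log\deg(X_n)=o(n)$ by stationarity, it gives $h\ge\ell^2/2$.
\end{proof}

\subsection{Na\"im currents}
We recall the construction in \cite[Subsection~3.1]{Sak26}. By reversibility, the measure $\sum_x\deg(x)\PP_x$ on bilateral paths is invariant under the time shift $\theta$. Restricting it to a fundamental domain gives a measure $I$ on \emph{trajectories}, that is, on paths modulo $\theta$. This is the intensity measure of random interlacements, and it satisfies
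\begin{equation}\label{eq:I}
\int\sum_{n\in\ZZ}f(\theta^nw)\dd I(w)=\sum_x\deg(x)\int f\dd\PP_x\qquad(f\ge0).
\end{equation}
The \emph{Na\"im current} $J$ is the image of $I$ on $\partial\cG\times\partial\cG$ under the two endpoints. For a finite set $S$, let $J_S$ be the part of $J$ that comes from trajectories meeting $S$.

\begin{lemma}[{\cite[Lemma~3.1]{Sak26}}]\label{lem:current}
We have $J_S=\sum_{s\in S}\rho_{S,s}\otimes\nu_s$, where
\[
\rho_{S,s}=\sum_{y\sim s}\PP_y\bigl(\Xi_+\in\cdot\,,\ X_n\notin S\text{ for all }n\ge0\bigr).
\]
Moreover, $J$ is equivalent to $\nu_o\otimes\nu_o$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:I} to paths that first enter $S$ at time zero. This gives the formula, and shows that a trajectory continues after its entrance as an independent walk. Since $\rho_{S,s}\le\deg(s)\nu_s$, exhausting $\cG$ gives $J\ll\nu_o\otimes\nu_o$. By the strong Markov property, $\rho_{\{o\},o}$ is a positive multiple of $\nu_o$, which gives the converse.
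\end{proof}

\section{Currents on geodesic trees}\label{sec:trees}
\subsection{Geodesic trees}
Call $\eta\in\partial\cG$ \emph{regular} if, for every finite set $F$, some vertex outside $F$ is a gate between $F$ and a neighborhood of $\eta$. Both points of a good pair are regular.

Fix a regular $\eta$. Once the vertex $w$ is close enough to $\eta$, the first step of the geodesic from $x$ to $w$ does not depend on $w$. We call its endpoint the \emph{parent} of $x$. Similarly, there is a \emph{level function} $b_\eta\colon\cG\to\ZZ$, unique up to an additive constant, such that
\[
b_\eta(x)-b_\eta(y)=\dist(x,w)-\dist(y,w)
\]
for all $w$ close enough to $\eta$. Passing to the parent lowers the level by one.

We count $x$ among its own ancestors and descendants. Every finite initial piece of the ray of ancestors of $x$ is the beginning of the geodesic from $x$ to $w$, for all $w$ close enough to $\eta$. Hence
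\begin{equation}\label{eq:ancestor}
\text{a gate between $\{x\}$ and a neighborhood of $\eta$ is an ancestor of $x$.}
\end{equation}
In particular, any two vertices have a common ancestor, so the parent map defines a spanning tree.

Let $T_\eta(x)$ be the tree of descendants of $x$, rooted at $x$. The \emph{shadow} $O_\eta(x)$ is the set of boundary points having a neighborhood all of whose vertices belong to $T_\eta(x)$. Shadows are open in $\partial\cG$, and distinct vertices of the same level have disjoint shadows.

\begin{lemma}\label{lem:line}
Let $(\eta,\xi)$ be good. The vertices $x$ with $\xi\in O_\eta(x)$ form a bi-infinite path $\gamma(\eta,\xi)=(x_n)_{n\in\ZZ}$, in which $x_{n-1}$ is the parent of $x_n$. This path contains every gate for $(\eta,\xi)$, and the sets $T_\eta(x_n)$ shrink to $\xi$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Any two of these vertices have a common descendant, so they are totally ordered by ancestry. Their set is closed under taking parents, and it contains every gate by \eqref{eq:ancestor}.

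Let $x$ be one of them, and choose a gate $z\ne x$ between $U\cup\{x\}$ and $V$ as in the definition of a good pair. For $y$ close to $\xi$, the path in the tree from $y$ to $x$ is a geodesic, so it contains $z$. Thus $z$ is a proper descendant of $x$, and the path is bi-infinite.

Each vertex of $T_\eta(x_n)$ is joined to $x_n$ by a geodesic on which $b_\eta\ge b_\eta(x_n)$. By (A1), the diameter of $T_\eta(x_n)$ tends to zero. This set contains vertices arbitrarily close to $\xi$, which proves the last claim.
\end{proof}

Thus the shadows of successive levels form nested countable partitions of $\{\xi\colon(\eta,\xi)\text{ is good}\}$, and these partitions separate points. By martingale convergence, densities of measures carried by this set can be computed as limits of ratios on the shadows $O_\eta(x_n)$, provided these have finite measure. We refer to this as \emph{differentiation along shadows}.

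\subsection{The current along geodesics}
Define a measure $\QQ$ on quadruples $(\cG,o,\eta,\xi)$ by
\[
\QQ(f)=\EE\int f(\cG,o,\eta,\xi)\,\one\{o\in\gamma(\eta,\xi)\}\dd J(\eta,\xi).
\]
Under $\QQ$ we index $\gamma(\eta,\xi)$ so that $x_0=o$.

\begin{proposition}\label{prop:Q}
The measure $\QQ$ is finite, nonzero, and invariant under moving the root to $x_1$.
\end{proposition}
\begin{proof}
It is nonzero because $J$-almost every pair is good. For invariance, apply the mass-transport principle with mass
\[
\int f(\cG,y,\eta,\xi)\,\one\{x,y\in\gamma(\eta,\xi),\ x\text{ is the parent of }y\}\dd J(\eta,\xi)
\]
sent from $x$ to $y$.

For finiteness, let $w$ be an $I$-typical trajectory with endpoints $(\eta,\xi)$. The sequence $b_\eta(w_n)$ has steps of size at most one, and it tends to $+\infty$ as $n\to\infty$. By Lemma~\ref{lem:gates}, $w$ visits infinitely many vertices of $\gamma(\eta,\xi)$ at negative times. These converge to $\eta$, while $x_k\to\xi$ as $k\to+\infty$, so their levels tend to $-\infty$. Hence $w$ visits every level, and it does so a last time.

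Let $x$ send to $y$ the $I$-measure of those $w$ for which $x\in\gamma(\eta,\xi)$ and the last visit of $w$ to the level of $x$ occurs at $y$. The mass leaving $x$ is $J(x\in\gamma)$. Distinct vertices of $\gamma$ correspond to distinct times, so by \eqref{eq:I} the mass arriving at $y$ is at most $\deg(y)$. Therefore $\QQ(1)\le\EE\deg(o)$.
\end{proof}

We normalize $\QQ$ to be a probability measure. The sets $\{x\in\gamma\}$ have finite $J$-measure and cover almost all pairs, so $J$ is $\sigma$-finite. By Lemma~\ref{lem:current}, we can write
\[
J=\int\delta_\eta\otimes\kappa_\eta\dd\nu_o(\eta),
\]
where $\kappa_\eta$ is $\sigma$-finite and equivalent to $\nu_o$. Replacing $\nu_o$ by an equivalent measure only multiplies each $\kappa_\eta$ by a constant. Put
\[
m_\eta(x)=\kappa_\eta(O_\eta(x)).
\]
For almost every $\eta$ these numbers are finite, and $m_\eta(x)$ is the sum of $m_\eta(y)$ over the children $y$ of $x$. Under $\QQ$, given $(\cG,o,\eta)$, the vertex $x_1$ is the child $y$ of $o$ with probability
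\[
p(y)=m_\eta(y)/m_\eta(o).
\]
Let $D=\EE_\QQ[-\log p(x_1)]$.

\begin{proposition}\label{prop:D}
We have $h/\ell\le D\le v$. Moreover, $\kappa_\eta$ has infinite mass for almost every $\eta$.
\end{proposition}
\begin{proof}
By the ergodic theorem, the limits
\[
\overline D=\lim_{n\to\infty}-\frac1n\log m_\eta(x_n)=\lim_{n\to\infty}\frac1n\log m_\eta(x_{-n})\in[0,\infty]
\]
exist and agree $\QQ$-almost surely, and $\EE_\QQ\overline D=D$. It suffices to show that $h/\ell\le\overline D\le v$ almost surely, since then $m_\eta(x_{-n})\to\infty$.

Let $s>v$. Consider the descendants $x$ of $o$ in generation $n$ with $m_\eta(x)<e^{-sn}$. Their shadows have total mass at most $|B_n(o)|e^{-sn}$, and the lower limit of this bound is zero. By Fatou's lemma, $m_\eta(x_n)\ge e^{-sn}$ for infinitely many $n$. Hence $\overline D\le s$.

For the lower bound, fix a typical $\eta$, normalize $b_\eta(o)=0$, and run the walk from $o$. Index $\gamma(\eta,\Xi_+)$ by levels. Since the pair $(\eta,\Xi_+)$ is good, $b_\eta(X_t)-\dist(o,X_t)$ is eventually constant. Thus $b_\eta(X_t)/t\to\ell$.

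Let $0<a<a'<h/\ell$, and let $Y_n$ be the set of vertices $x$ of level $n$ with $\nu_o(O_\eta(x))\ge e^{-an}$. Then $|Y_n|\le e^{an}$, and so
\[
\PP_o\bigl(X_t\in Y_n\text{ and }p_t(o,X_t)\le e^{-a'n}\text{ for some }t\le2n/\ell\bigr)\le(2n/\ell+1)e^{(a-a')n}.
\]
For large $t$ and $n=b_\eta(X_t)$, the conditions $t\le2n/\ell$ and $p_t(o,X_t)\le e^{-a'n}$ hold. By the Borel--Cantelli lemma, $X_t\notin Y_{b_\eta(X_t)}$ for all large $t$. By Lemmas~\ref{lem:gates} and~\ref{lem:line}, the walk visits $\gamma(\eta,\Xi_+)$ infinitely often. Hence $\nu_o(O_\eta(x_n))<e^{-an}$ for infinitely many positive $n$.

By differentiation along shadows, $m_\eta(x_n)/\nu_o(O_\eta(x_n))$ has a finite limit. Therefore $\overline D\ge a$ for $J$-almost every pair, and hence $\QQ$-almost surely.
\end{proof}

\subsection{Rigidity of the Na\"im current}
We now show that equality in the fundamental inequality determines $\kappa_\eta$ from the geodesic tree.

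\begin{proposition}\label{prop:rigidity}
Suppose that $h\ge\ell v$. There are deterministic functions $Z_1,Z_2,\dots$ of rooted trees, positive on infinite trees, with the following property. For almost every graph, almost every $\eta$, and all vertices $x,y$ with $m_\eta(x),m_\eta(y)>0$,
\begin{equation}\label{eq:conformal}
\frac{m_\eta(y)}{m_\eta(x)}=e^{-v(b_\eta(y)-b_\eta(x))}\lim_{j\to\infty}\frac{Z_j(T_\eta(y))}{Z_j(T_\eta(x))}.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:D}, we have $D=v=h/\ell\in(0,\infty)$. For a rooted tree $T$, let $N_i(T)$ be the size of generation $i$. For $s>v$ and $k\ge1$, put
\[
Z_{s,k}(T)=\min_{0\le i\le k}e^{-si}N_i(T),
\]
and abbreviate $Z(x)=Z_{s,k}(T_\eta(x))$. If $T_\eta(x)$ is infinite, then $e^{-sk}\le Z(x)\le1$. If $Z(x)<1$, then the minimum is attained at some $i\ge1$, and
\begin{equation}\label{eq:super}
Z(x)=e^{-s}\sum_ye^{-s(i-1)}N_{i-1}(T_\eta(y))\ge e^{-s}\sum_yZ(y),
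\end{equation}
where $y$ runs over the children of $x$.

Under $\QQ$, consider
\[
R=\frac{e^{-s}Z(x_1)}{Z(x_0)\,p(x_1)},\qquad A=\{Z(x_0)<1\}.
\]
Since $\log Z(x_0)$ is bounded, invariance of $\QQ$ gives $\EE_\QQ[-\log R]=s-D$. On the complement of $A$ we have $-\log R\ge\log p(x_1)$. Conditioning on $(\cG,o,\eta)$ and using \eqref{eq:super} gives $\EE_\QQ[R;A]\le\QQ(A)$. Together these yield
\begin{equation}\label{eq:shannon}
\EE_\QQ[R-1-\log R;A]\le s-D+\EE_\QQ[-\log p(x_1);A^c].
\end{equation}

We have $N_i(T_\eta(o))\le|B_i(o)|$ and $s>v$, so $\QQ(A^c)\to0$ as $k\to\infty$. Since $D<\infty$, the last term in \eqref{eq:shannon} also tends to zero. As $D=v$, we can choose $s_j\downarrow v$ and $k_j\to\infty$ along which both $\QQ(A^c)$ and the right side of \eqref{eq:shannon} tend to zero.

The function $R-1-\log R$ is nonnegative and vanishes only at $R=1$. Hence $R\to1$ in probability, and almost surely along a subsequence. Let $Z_j=Z_{s_j,k_j}$ along this subsequence. Then \eqref{eq:conformal} holds when $x=o$ and $y$ is a child of $o$. It therefore holds for every parent and child, and the general case follows by passing through a common ancestor.
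\end{proof}

When $h\ge\ell v$, we call $(\cG,\eta)$ \emph{typical} if
\begin{itemize}
\item (A1) holds and $(\eta,\xi)$ is good for almost every $\xi$;
\item $\kappa_\eta$ is equivalent to $\nu_o$, finite on shadows, and of infinite mass;
\item \eqref{eq:conformal} holds.
\end{itemize}
For almost every graph, almost every $\eta$ is typical. We use the rigidity in the following form, where primes denote the objects attached to $(\cG',\eta')$.

\begin{lemma}\label{lem:compare}
Suppose that $h\ge\ell v$, and let $(\cG,\eta)$ and $(\cG',\eta')$ be typical. Suppose that $\overline\cG$ and $\overline{\cG'}$ share an open set, containing a Borel set $C$ of boundary points on which $\kappa$ and $\kappa'$ are equivalent. Assume that almost every $\xi\in C$ has a neighborhood on which the two parent maps agree and $b'-b$ is equal to a constant $\delta(\xi)$. Then there is $c\in(0,\infty)$ such that
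\[
\kappa'=c\,e^{-v\delta}\kappa\quad\text{on }C.
\]
\end{lemma}
\begin{proof}
Take a typical $\xi\in C$ and a closed neighborhood $W$ as in the assumption. Write $\gamma(\eta,\xi)=(x_n)$. For large $n$, Lemma~\ref{lem:line} gives $T(x_n)\subset W$, and hence $T(x_n)\subset T'(x_n)$. In particular $x_n\in\gamma'(\eta',\xi)$. Applying the lemma in $\cG'$ gives $T'(x_n)\subset W$ for large $n$. Thus $T(x_n)=T'(x_n)$ as rooted trees, and the two shadows of $x_n$ coincide.

Let $x$ and $y$ be such vertices for two typical points $\xi_1,\xi_2\in C$. Dividing the two instances of \eqref{eq:conformal}, the limits cancel, and
\[
\frac{m'(x)}{m(x)}e^{v\delta(\xi_1)}=\frac{m'(y)}{m(y)}e^{v\delta(\xi_2)}.
\]
Call the common value $c$. Differentiation along shadows completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}
\subsection{Finite perturbations}\label{subsec:perturb}
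The following definition ignores the edge weights.

\begin{definition}
A graph $\cG^+$ is an \emph{enhancement} of $\cG^-$ if there are finite nonempty sets $S^\pm\subset\cG^\pm$ with the following properties.
\begin{enumerate}
\item[(E1)] The graph $E=\cG^-\setminus S^-$ is also a union of components of $\cG^+\setminus S^+$, and each vertex of $E$ has the same degree in $\cG^+$ and $\cG^-$. The space $E\cup\partial\cG^-$ is a closed and open subspace of $\overline{\cG^+}$.
\item[(E2)] We have $\dist^+\le\dist^-$ on $E\times E$.
\end{enumerate}
The enhancement is \emph{strict} if at least one of the following holds.
\begin{itemize}
\item The set $\partial\cG^+\setminus\partial\cG^-$ has positive harmonic measure.
\item There are open sets $U,V\subset\overline{\cG^-}$ of positive harmonic measure such that $\dist^+<\dist^-$ on $(U\cap E)\times(V\cap E)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:criterion}
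Let $\mu$ be admissible. Suppose that every conull set of unweighted graphs which does not depend on the root contains two graphs, one of which is a strict enhancement of the other. Then $h<\ell v$.
\end{theorem}
\begin{proof}
Suppose that $h\ge\ell v$. Consider the conull set of graphs on which the walk converges and for which, with almost every choice of weights, almost every $\eta$ is typical. Choose a strict enhancement $\cG^+$ of $\cG^-$ in this set. Give the edges inside $E$ the same random weights in both graphs, and fix a realization for which almost every $\eta$ is typical in both.

\emph{Step 1: conservation of flux.} The two walks agree as long as they stay in $E$, and a walk converging to a point of $\partial\cG^-$ eventually stays in $E$. By the Markov property, harmonic measure of $\cG^-$ is equivalent to the restriction of that of $\cG^+$ to $\partial\cG^-$.

By \eqref{eq:I}, trajectories staying in $E$ make the same contribution $J^0$ to both currents. Hence
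\[
J^\pm=J^0+J^\pm_{S^\pm}\quad\text{on }\partial\cG^-\times\partial\cG^+.
\]
By Lemma~\ref{lem:current}, the first marginal of $J^\pm_{S^\pm}$, restricted to $\partial\cG^-$, is the finite measure
\[
\sum_{y\in E}\bigl(\deg(y)-\deg_E(y)\bigr)\,\PP_y\bigl(\Xi_+\in\cdot\,,\ X_n\in E\text{ for all }n\ge0\bigr)
\]
for both signs. Disintegrate with respect to one harmonic measure of $\cG^-$. For almost every $\eta\in\partial\cG^-$ we obtain
\begin{equation}\label{eq:flux}
\kappa^\pm=\kappa^0+\sigma^\pm,\qquad\sigma^+(\partial\cG^+)=\sigma^-(\partial\cG^+)<\infty.
\end{equation}
Fix such an $\eta$ which is typical in both graphs.

\emph{Step 2: comparison of the trees.} Let $F$ consist of $S^+$ and its neighbors in $\cG^+$. Suppose that $z\notin F$ is a gate in $\cG^+$ between $F$ and a vertex $y\in E$. We claim that
\begin{equation}\label{eq:same}
\text{$z\in E$, and the geodesics from $y$ to $z$ in $\cG^+$ and $\cG^-$ coincide.}
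\end{equation}
Indeed, $\dist^+(y,s)>\dist^+(y,z)$ for every $s\in F$. In either graph, a path from $y$ must reach $F$ before it leaves $E$. So the shortest paths from $y$ to $z$ lie in $E$ and are the same in both graphs, which proves \eqref{eq:same}.

Apply \eqref{eq:same} with a gate $z\notin F$ between $F$ and a neighborhood of $\eta$. It gives $\dist^-(z,w)=\dist^+(z,w)$ for all $w$ near $\eta$. We can therefore normalize the level functions so that, for $y\in E$,
\[
\beta(y):=b^-(y)-b^+(y)=\lim_{w\to\eta}\bigl(\dist^-(y,w)-\dist^+(y,w)\bigr).
\]
Then $\beta\ge0$ by (E2), and $\beta(z)=0$ for every such gate $z$.

Now let $(\eta,\xi)$ be good in both graphs. For sufficiently small neighborhoods $U$ of $\eta$ and $V$ of $\xi$, choose a gate $z\notin F$ in $\cG^+$ between $U\cup F$ and $V$, and then a gate $z'$ in $\cG^-$ between $U\cup\{z\}$ and $V$. Let $y\in V\setminus\{z,z'\}$. By \eqref{eq:same}, the geodesic from $y$ to $z$ is common to both graphs, and it passes through $z'$. Its first step leads to the parent of $y$ in both trees. Moreover,
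\begin{align*}
b^+(y)&=b^+(z)+\dist^+(z,y),\\
b^-(y)&=b^-(z')-\dist^-(z,z')+\dist^+(z,y).
\end{align*}
Thus $\beta$ is equal to a constant $\delta(\xi)\ge0$ near $\xi$. Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:density}
\kappa^-=c\,e^{-v\delta}\kappa^+\quad\text{on }\partial\cG^-.
\end{equation}

\emph{Step 3: the contradiction.} Take a typical $\xi\in\partial\cG^+$ for which $\gamma^+(\eta,\xi)$ avoids $S^+$. This path contains a gate $z\in E$ with $\beta(z)=0$, so it lies in $E$, and $\xi\in\partial\cG^-$. Each forward step along it increases $b^+$ by one and $b^-$ by at most one. Since $\beta\ge0$, it follows that $\beta$ vanishes on the path beyond $z$. Hence $\delta(\xi)=0$.

Consequently, up to a null set, the complement of $\{\xi\in\partial\cG^-\colon\delta(\xi)=0\}$ is covered by the shadows of the vertices of $S^+$. These have finite $\kappa^+$-measure, so the set itself has infinite measure. On this set $\kappa^-=c\kappa^+$, while by \eqref{eq:flux} the two measures differ by a finite signed measure. This forces $c=1$.

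Now \eqref{eq:density} gives $\kappa^-\le\kappa^+$, and hence $\sigma^-\le\sigma^+$. These two measures have the same mass, so $\kappa^-=\kappa^+$. Thus $\kappa^+$ gives no mass to $\partial\cG^+\setminus\partial\cG^-$, and $\delta=0$ almost everywhere because $v>0$. Since this holds for almost every $\eta\in\partial\cG^-$, the enhancement is not strict.
\end{proof}

\subsection{Percolation clusters}
Insertion tolerance means that opening a fixed edge transforms the law of the percolation into an absolutely continuous law. Under the hypotheses of Theorem~\ref{thm:perc}, the infinite clusters are indistinguishable and transient \cite[Theorem~3.3 and Proposition~3.11]{LS99}. Hence the cluster of a fixed vertex, conditioned to be infinite, is an ergodic unimodular random graph. Its degrees are bounded.

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
We use the end compactification. A path avoiding a large ball stays in one component of its complement, which gives (A1). Transience gives (A2).

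Let $\cA$ be a conull set of graphs which does not depend on the root. Almost surely, every infinite cluster is transient and belongs to $\cA$. By insertion tolerance, this almost surely remains true after any finite set of edges is opened.

Take such a configuration, join two distinct infinite clusters by a path of the ambient graph, and open its edges one at a time. At some step, the edge $e$ being opened joins two distinct infinite clusters $K_1$ and $K_2$. Let $a$ be its endpoint in $K_1$. The graphs $\cG^-=K_1$ and $\cG^+=K_1\cup\{e\}\cup K_2$ both belong to $\cA$.

With $S^\pm=\{a\}$, the graph $\cG^+$ is an enhancement of $\cG^-$. By transience, both $\partial K_1$ and $\partial K_2$ have positive harmonic measure in $\cG^+$, so the enhancement is strict. Moreover, $a$ is a gate for every pair in $\partial K_1\times\partial K_2$, whatever the weights. If (A3) failed, the graphs with no such vertex would form a conull set, which we could have taken as $\cA$. So (A3) holds, and Theorem~\ref{thm:criterion} applies.
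\end{proof}

\subsection{Poisson--Voronoi tessellations}
Let $\omega$ be the Poisson process with a point added at $o\in\HH$. Write $C_y$ for the closed Voronoi cell of $y\in\omega$. Two points are adjacent in the Delaunay graph $\cG_\omega$ when their cells meet, which is almost surely the same as sharing a facet. We use the following facts, for which see \cite[Section~2 and Subsection~4.1]{Sak26}.
\begin{itemize}
\item The cells are compact. The graph $(\cG_\omega,o)$, with its embedding up to isometry, is unimodular and ergodic, and its degree has all moments.
\item The walk converges to a point of $\partial\HH$.
\item Adding or removing finitely many points does not change the class of harmonic measure.
\end{itemize}
Harmonic measure is not almost surely a point mass, since otherwise the law of that point would be an isometry-invariant probability measure on $\partial\HH$.

We use the Klein ball centered at $o$. Its Euclidean metric is $\varrho_o$, so $\partial\cG_\omega$ is the unit sphere and (A2) holds. Write $r(y)=d_{\mathbb H}(o,y)$ and $\hat y=y/|y|$, and let $B(p,t)$ denote open hyperbolic balls. For $y\ne o$, the hyperbolic law of cosines gives
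\begin{equation}\label{eq:bisector}
d_{\mathbb H}(p,y)\le d_{\mathbb H}(p,o)\iff\langle p,\hat y\rangle\ge\tanh(r(y)/2),
\end{equation}
and equality on one side corresponds to equality on the other. Hence every $p\in C_y$ satisfies
\[
|p-\hat y|^2\le2-2\tanh(r(y)/2)\le4e^{-r(y)}.
\]
The next lemma uses Floyd's summation argument \cite{Flo80}.

\begin{lemma}\label{lem:floyd}
Let $\omega\ni o$ be a locally finite configuration with $\dist(o,y)\le Ke^{r(y)/4}$ for all $y\in\omega$, where $K\ge1$. If all vertices of a shortest path satisfy $r(y)\ge R>0$, then the union of their cells has Euclidean diameter at most $100K^2e^{-R/4}$.
\end{lemma}
\begin{proof}
Index the path as $(y_k)$, with $k$ in an interval of $\ZZ$, so that $y_0$ minimizes $\dist(o,\cdot)$. Then
\[
|k|=\dist(y_0,y_k)\le2\dist(o,y_k)\le2Ke^{r(y_k)/4}.
\]
Consecutive cells meet, and $C_{y_k}$ has diameter at most $4e^{-r(y_k)/2}$. So the union has diameter at most
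\[
4\sum_{k\in\ZZ}\min\{e^{-R/2},4K^2k^{-2}\}\le100K^2e^{-R/4},
\]
where we split the sum at $|k|=e^{R/4}$.
\end{proof}

Put $\varepsilon=1/(50d)$. Almost surely, for all large $L$ and all $p$ with $r(p)\le2L$,
\begin{equation}\label{eq:poisson}
B(p,\varepsilon L)\cap\omega\ne\varnothing,\qquad\#\bigl(B(p,3\varepsilon L)\cap\omega\bigr)\le e^{L/8}.
\end{equation}
Indeed, for an integer $n$, a $1$-net of $B(o,3n)$ has $e^{O(n)}$ points. A ball of radius $\varepsilon n/2$ is empty with doubly exponentially small probability. A ball of radius $4\varepsilon n$ has volume $O(e^{0.08n})$, so it contains more than $e^{n/9}$ points with doubly exponentially small probability. The Borel--Cantelli lemma gives \eqref{eq:poisson}.

Let $y\in\omega$ with $L=r(y)$ large. The cells meeting the segment $[o,y]$ form a connected subgraph. By \eqref{eq:poisson}, their centers lie within $\varepsilon L$ of the segment, so there are at most $(L+1)e^{L/8}$ of them. Thus the hypothesis of Lemma~\ref{lem:floyd} holds with a random constant $K$, and (A1) follows.

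It remains to construct a gate and a strict enhancement.

\begin{lemma}\label{lem:insertion}
Every isometry-invariant conull set $\cA$ contains configurations $\omega^+\ni o$ and $\omega^-=\omega^+\cup\{z\}$ with the following properties, for some open subsets $U,V$ of the closed ball with positive harmonic measure.
\begin{enumerate}
\item Every shortest path in $\cG_{\omega^+}$ from $U$ to $V$ passes through $o$.
\item The graph $\cG_{\omega^+}$ is an enhancement of $\cG_{\omega^-}$.
\item We have $\dist^+(x,y)<\dist^-(x,y)$ for all $x\in U\cap\omega^+$ and $y\in V\cap\omega^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the cells are compact and the walk converges for every configuration in $\cA$. For almost every $\omega$, all integers $R,n\ge1$, and almost every $(z_1,\dots,z_n)\in(\HH)^n$, we have
\begin{equation}\label{eq:tolerance}
\{o,z_1,\dots,z_n\}\cup\{y\in\omega\colon r(y)>R\}\in\cA.
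\end{equation}
This follows by conditioning the ball of radius $R$ to contain no Poisson point, an event of positive probability, and then applying insertion tolerance \cite[Lemma~4.2]{Sak26}.

Fix such an $\omega\in\cA$ which satisfies \eqref{eq:poisson} and whose harmonic measure has two distinct points $\eta_0,\xi_0$ in its support. Put $t=|\xi_0-\eta_0|$, and let $U,V$ be the Euclidean $t/8$-neighborhoods of $\eta_0,\xi_0$. Let $R$ be a large integer.

\emph{The gate.} Take a maximal $1$-separated subset $N$ of the hyperbolic sphere $\{r=R\}$, and set
\[
\omega^+=\{o\}\cup N\cup\{y\in\omega\colon r(y)>R\}.
\]
For $a\in N$, the midpoint of $[o,a]$ is strictly closer to $o$ and $a$ than to any other point of $\omega^+$. So $a$ is adjacent to $o$, and this persists under small perturbations of $N$.

We perturb $N$ so that, by \eqref{eq:tolerance} and Fubini's theorem, $\omega^+\in\cA$ and $\omega^+\cup\{z\}\in\cA$ for almost every $z$. We take the perturbation so small that $N$ is $1/2$-separated, lies in $\{r\ge R-1\}$, and comes within distance $2$ of every point of the sphere.

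We claim that $\dist^+(o,y)\le e^{r(y)/4}$ for all $y\in\omega^+$. This is clear for $y\in N$. Otherwise let $L=r(y)>R$, let $q$ be the point of $[o,y]$ with $r(q)=R$, and choose $a\in N$ within distance $2$ of $q$.

Each point of $[q,y]$ is within $2\varepsilon L$ of $\omega^+$, by \eqref{eq:poisson} applied at the point lying $\varepsilon L$ further out on the same ray. So the cells meeting $[a,q]\cup[q,y]$ have their centers within $2\varepsilon L+4$ of $[q,y]$. This region is covered by at most $L+1$ balls of radius $3\varepsilon L$ centered on $[q,y]$. For large $R$, each of these balls contains at most $e^{L/8}$ points of $\omega$ and at most $e^{L/8}$ points of $N$. Hence
\[
\dist^+(o,y)\le1+2(L+1)e^{L/8}\le e^{L/4},
\]
as claimed.

Assume also that $100e^{-(R-1)/4}<t/8$. By Lemma~\ref{lem:floyd}, the cells along any shortest path avoiding $o$ have a union of diameter less than $t/8$. This proves (1).

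The same estimate applies to the parts of a shortest path from $U$ to $V$ before and after $o$. If $a,o,a'$ are consecutive on such a path, then $C_a$ lies within $t/4$ of $\eta_0$, and $C_{a'}$ lies within $t/4$ of $\xi_0$. Put $u=(\xi_0-\eta_0)/t$. Then $\langle\xi_0,u\rangle=t/2=-\langle\eta_0,u\rangle$, so
\begin{equation}\label{eq:sides}
\langle\cdot,u\rangle<-t/4\text{ on }C_a,\qquad\langle\cdot,u\rangle>t/4\text{ on }C_{a'}.
\end{equation}

\emph{The insertion.} Let $S^+$ consist of $o$ and its neighbors in $\cG_{\omega^+}$. Choose a compact neighborhood $W$ of $C_o$ which meets only cells of points of $S^+$. On the boundary of $W$, the function $d_{\mathbb H}(\cdot,o)-d_{\mathbb H}(\cdot,\omega^+)$ has a positive minimum. So if $z$ is close enough to $o$, its cell in $\omega^-=\omega^+\cup\{z\}$ misses that boundary. Being convex, the cell then lies in $W$. Choose such a $z$ with
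\[
\omega^-\in\cA,\qquad|\hat z-u|<t/8,\qquad\tanh(r(z)/2)<t/8.
\]

The old cells shrink, and they change only inside $W$. Thus no edge appears between old vertices, all neighbors of $z$ lie in $S^+$, and only edges inside $S^+$ can disappear. This gives (E1) with $S^-=S^+\cup\{z\}$. Collapsing $z$ to $o$ sends every edge of $\cG_{\omega^-}$ to an edge or a vertex of $\cG_{\omega^+}$, which gives (E2). So (2) holds.

Suppose that $\dist^-(x,y)=\dist^+(x,y)$ for some $x,y$ as in (3). A shortest path from $x$ to $y$ in $\cG_{\omega^-}$ then collapses to a shortest path in $\cG_{\omega^+}$, with no edge contracted. By (1), the original path contains consecutive vertices $a,q,a'$ with $q\in\{o,z\}$, and \eqref{eq:sides} holds for the old cells of $a$ and $a'$.

By \eqref{eq:bisector} and the choice of $z$, every point of $C_a$ is strictly closer to $o$ than to $z$, and every point of $C_{a'}$ is strictly closer to $z$ than to $o$. So in $\cG_{\omega^-}$ the vertex $a$ is not adjacent to $z$, and $a'$ is not adjacent to $o$. This contradiction proves (3).
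\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pv}]
We have verified (A1) and (A2). By Lemma~\ref{lem:insertion}(1), every conull set contains a graph with a vertex that is a gate for a set of pairs of positive measure, whatever the weights. Hence (A3) holds. Parts (2) and (3) of the lemma provide the strict enhancement required by Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Hyperbolic triangulations}
Let $(\cG,o)$ be as in Theorem~\ref{thm:planar}. We use the following results of Angel, Hutchcroft, Nachmias, and Ray \cite[Theorems~1.1 and~1.3]{AHNR16}, which build on the circle packing theory of He and Schramm.
\begin{itemize}
\item Almost surely $\cG$ has a circle packing whose carrier is the open unit disk, unique up to hyperbolic isometries.
\item The hyperbolic centers of the circles visited by the walk converge to a point of the unit circle.
\item Harmonic measure has full support and no atoms.
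\end{itemize}
We identify vertices with hyperbolic centers and draw edges as hyperbolic segments. We normalize the packing so that $o$ is the origin, and let $\varrho_o$ be the Euclidean metric. For each $\varepsilon>0$, only finitely many circles have Euclidean diameter greater than $\varepsilon$. The same is therefore true of edges and faces.

\begin{proposition}\label{prop:planar-admissible}
The law of $(\cG,o)$ is admissible.
\end{proposition}
\begin{proof}
Condition (A2) is part of the cited results. We first show that almost surely some bi-infinite geodesic converges to $\Xi_-$ and $\Xi_+$.

Let $\tau(y)$ be the coordinate of the nearest-point projection of $y$ onto the hyperbolic line from $\Xi_-$ to $\Xi_+$, with $\tau(o)=0$. A sequence converges to $\Xi_\pm$ exactly when $\tau\to\pm\infty$ along it. In particular,
\[
M_j(L)=\#\{i\in\ZZ\colon|\tau(X_i)-\tau(X_j)|\le L\}
\]
is finite. Call a path \emph{thin at time $j$} if, for every $L>0$, it has at most $8M_j(L)$ vertices $y$ with $|\tau(y)-\tau(X_j)|\le L$.

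Let $N$ be a multiple of four. The geodesic from $X_0$ to $X_N$ has at most $N+1$ vertices. For each $j\in\{0,\dots,N\}$ at which it is not thin, choose an interval centered at $\tau(X_j)$ witnessing this. Some subfamily of these intervals has the same union and covers no point more than twice. Summing over this subfamily shows that there are at most $(N+1)/4$ such times $j$. So the geodesic is thin at no fewer than half of the times in $[N/4,3N/4]$.

By stationarity, there is $j_N$ in this range such that the geodesic from $X_{-j_N}$ to $X_{N-j_N}$ is thin at time zero with probability at least $1/2$, under the degree-biased law. With probability at least $1/2$, this happens for infinitely many $N$.

Consider these $N$, and fix $L\ge1$. For large $N$, the geodesic contains a subpath from $\{\tau<-L\}$ to $\{\tau>L\}$ with at most $8M_0(L)+1$ edges. These two sets are at positive Euclidean distance, so one of the edges has Euclidean length bounded below. Hence the subpath lies in a finite set independent of $N$.

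By a diagonal argument, a subsequence converges to a bi-infinite geodesic that contains such a subpath for every integer $L$ and has finitely many vertices in each strip $\{|\tau|\le L\}$. Since the edges along it become short, each of its ends converges to $\Xi_-$ or to $\Xi_+$, and both points occur. By ergodicity, such a geodesic exists almost surely.

Next we show that almost every pair has a gate. Let $P_z$ be the set of pairs of distinct boundary points joined by a bi-infinite geodesic through the vertex $z$. These countably many sets cover almost all pairs. A homeomorphism of the circle takes $\nu_o$ to Lebesgue measure. By the Lebesgue density theorem, for almost every $(\eta,\xi)\in P_z$ there are $(\eta_1,\xi_1),(\eta_2,\xi_2)\in P_z$ such that
\[
\eta_1,\ \eta,\ \eta_2,\ \xi_2,\ \xi,\ \xi_1
\]
are distinct and in cyclic order.

Let $g_i$ be a geodesic through $z$ from $\eta_i$ to $\xi_i$, and let $D_i$ be the closed side of $g_i$ containing $\eta$ and $\xi$. By uniqueness of geodesics, a geodesic with both endpoints in $D_i$ stays in $D_i$. For $i=1,2$, join $z$ to the unit circle by a curve that lies outside $D_i$ except at $z$. The union of the two curves separates $\eta$ from $\xi$, and it meets $D_1\cap D_2$ only at $z$. Hence $z$ is a gate for $(\eta,\xi)$. This proves (A3).

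Finally, suppose that (A1) fails. Then there are geodesics of diameter bounded below that eventually avoid every finite set. A subsequence converges in the Hausdorff metric to a set containing an arc of the unit circle. By full support, this arc contains a pair $(\eta,\xi)$ with a gate. The geodesics pass arbitrarily close to both $\eta$ and $\xi$, so they eventually contain the gate, a contradiction.
\end{proof}

The next lemma is a form of Fomin's identity \cite{Fom01} at infinity. We include its path-switching proof.

\begin{lemma}\label{lem:fomin}
Let $A_1,A_2,C_2,C_1$ be disjoint nondegenerate closed arcs in this cyclic order, with $J(A_i\times C_j)<\infty$ for all $i,j$. Then
\[
J(A_1\times C_1)\,J(A_2\times C_2)>J(A_1\times C_2)\,J(A_2\times C_1).
\]
\end{lemma}
\begin{proof}
Consider two independent walks with arbitrary starting vertices. On the event that the loop erasure of the first meets the second, their two limit points are exchangeable. Indeed, let $y$ be the first vertex of the loop erasure that lies on the second walk, and let $\pi$ be the part of the loop erasure before $y$. Cut both walks at their last visits to $y$. Given the two initial segments, the tails are independent walks from $y$, each conditioned to avoid $\pi\cup\{y\}$ at all positive times. So they have the same law.

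For a finite set $S$, let $M_S(C,C')$ be the $I\otimes I$-measure of the following set of pairs of trajectories. The first goes from $A_1$ to $C$, the second goes from $A_2$ to $C'$, and both meet $S$. In addition, if both are started at their first entrance to $S$, then the loop erasure of the first avoids the second. By Lemma~\ref{lem:current} and the exchangeability above,
\[
J_S(A_1\times C_1)J_S(A_2\times C_2)-J_S(A_1\times C_2)J_S(A_2\times C_1)=M_S(C_1,C_2)-M_S(C_2,C_1).
\]
Let $S$ increase to $\cG$.

Fix trajectories from $A_1$ to $C_2$ and from $A_2$ to $C_1$. The past of the first, followed by the loop erasure of its future, must meet the second by planarity. For large $S$, the past of each trajectory before entering $S$ is so close to its backward endpoint that it misses the other trajectory. So the pair is not counted by $M_S(C_2,C_1)$ for large $S$. By dominated convergence, $M_S(C_2,C_1)\to0$.

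On the other hand, $\liminf M_S(C_1,C_2)$ is at least the measure of the pairs of disjoint trajectories from $A_1$ to $C_1$ and from $A_2$ to $C_2$. To see that this is positive, choose disjoint closed arcs $\Lambda_i\supset A_i\cup C_i$ with disjoint neighborhoods $N_i$ in the closed disk.

By full support and the Markov property, there are vertices arbitrarily close to $A_i$ from which the walk stays in $N_i$ and converges to a point of $A_i$ with positive probability. The same holds for $C_i$. Since faces near the unit circle are small, two such vertices can be joined by a path in $N_i$ running along $\Lambda_i$. By \eqref{eq:I}, the trajectories in $N_i$ from $A_i$ to $C_i$ have positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By Proposition~\ref{prop:planar-admissible}, the results of Section~\ref{sec:trees} apply. Suppose that $h\ge\ell v$, and fix a graph for which almost every $\eta$ is typical. Let $z$ be a gate between disjoint open sets $U,V$ that meet the unit circle, with $z\notin V$.

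Let $\eta\in U$ be typical and let $y\in V$ be a vertex. The parent of $y$ is given by the first step of the geodesic from $y$ to $z$, and $b_\eta(y)=b_\eta(z)+\dist(z,y)$. Apply Lemma~\ref{lem:compare} to two typical points $\eta,\eta'\in U$ of the same graph. It shows that $\kappa_\eta$ and $\kappa_{\eta'}$ are proportional on $V\cap\partial\cG$.

Hence the restriction of $J$ to $(U\cap\partial\cG)\times(V\cap\partial\cG)$ is a product measure. It is finite by Proposition~\ref{prop:Q}, since $z\in\gamma(\eta,\xi)$ for almost all these pairs. Choosing arcs $A_1,A_2\subset U$ and $C_1,C_2\subset V$ contradicts Lemma~\ref{lem:fomin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exit}]
Choose $a$ and $\varepsilon>0$ with $h/\ell<a<a+2\varepsilon<v$, and put
\[
A_n=\{x\in B_n(o)\colon p_t(o,x)\ge e^{-an}\text{ for some }t\le2n/\ell\}.
\]
Then $|A_n|\le(2n/\ell+1)e^{an}\le e^{-\varepsilon n}|B_n(o)|$ for all large $n$. The first time $t_n$ at which the walk reaches distance $n$ satisfies $t_n/n\to1/\ell$. Hence $p_{t_n}(o,X_{t_n})=e^{-hn/\ell+o(n)}$, and $X_{t_n}\in A_n$ for all large $n$.
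\end{proof}

\end{document}
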